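\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{construction}{Construction}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\DD}{\mathbb D}
\newcommand{\RR}{\mathcal R}
\newcommand{\MM}{\mathcal M}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title[Sequences of rational deviations]{Sequences of rational deviations\\ in $L^p$ and $H^p$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $R_n(f)$ be the distance from a function $f$ to the rational functions of degree at most $n$. We determine how these numbers can decay in $L^p[-1,1]$ and in the Hardy space $H^p$, $1<p<\infty$. A function with $R_n(f)\asymp d_n$ exists if and only if $d_n^p$ is of the order of a convex null sequence. In $L^p[-1,1]$ and in $H^2$ we prove more: the sequence $R_n(f)^p$ is always asymptotically convex. This describes all possible asymptotics $R_n(f)\sim d_n$ with $d_{n+1}/d_n\to1$. Every strictly convex null sequence is exactly equal to $R_n(f)^p$ for some $f$. In particular, Bernstein's lethargy theorem fails for rational approximation in all these spaces, even for tails and even up to constant factors. This answers a question of Borodin and Kopeck\'a about $H^2$ and a question of Borodin about $L^2$.
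\end{abstract}

\maketitle

\section{Introduction}

Fix $1<p<\infty$. Let $X$ be the real or complex space $L^p[-1,1]$, or the Hardy space $H^p$ in the unit disc $\DD$. Let $\RR_n$ consist of those functions in $X$ which are quotients of two polynomials of degree at most $n$. The {\it least rational deviations} of $f\in X$ are the numbers
$$
R_n(f)=\dist(f,\RR_n),\qquad n=0,1,2,\dots
$$
They decrease to zero. Our subject is the inverse problem: which null sequences arise in this way?

For polynomials, Bernstein's lethargy theorem~\cite{Be} says that monotonicity is the only restriction. Rational functions behave similarly in the uniform norm. Pekarskii~\cite{Pek} realized every strictly decreasing null sequence by a complex continuous function on a segment, and Starovoitov~\cite{St} did the same in the periodic case. In the integral norms it is known that the convergence can be arbitrarily slow (see~\cite{AO}), and that certain classes of functions with a power rate of approximation are Besov spaces~\cite{Pek2}. Lower bounds for individual functions in $H^2$ can be found in~\cite{BCQ}.

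Borodin and Kopeck\'a~\cite{BK} discovered an obstruction in the space $H^2$ of a half-plane: if $R_1(f)$ is very close to $R_0(f)$, then $R_2(f)$ cannot be very small. They asked whether such obstructions concern only the first few terms. That is, does there exist $k$ such that every strictly decreasing null sequence agrees with some sequence $R_n(f)$ for $n>k$? Borodin~\cite{Bo} noted that for the complex space $L^2$ on a segment it was unknown whether there is any obstruction at all. We are not aware of any earlier restriction on the order of decay of $R_n(f)$, apart from monotonicity.

We show that there is such a restriction, namely convexity, and that it is the only one. In Theorem~\ref{convex} we prove that in $L^p[-1,1]$ and in $H^2$
\begin{equation}\label{main}
R_k(f)^p\le\Bigl(1+\frac{C}{(n-k)^{\gamma}}\Bigr)
\Bigl(\frac{n-k}{n-m}\,R_m(f)^p+\frac{k-m}{n-m}\,R_n(f)^p\Bigr)
\end{equation}
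for all $f$ and all $0\le m\le k<n$, where $C,\gamma>0$ depend only on $p$. In $H^p$ the same holds with a constant in place of the first factor, by Theorem~\ref{pole}. Conversely, in Theorem~\ref{exact} we realize every strictly convex null sequence exactly as $R_n(f)^p$.

Together these results give Theorem~\ref{description}, which solves the inverse problem for orders and for asymptotics. For a positive null sequence $d_n$,
\begin{enumerate}
\item[(i)] some $f\in X$ has $R_n(f)\asymp d_n$ if and only if $d_n^p\asymp c_n$ for a convex sequence $c_n$;
\item[(ii)] when $d_{n+1}/d_n\to1$ and $X$ is $L^p[-1,1]$ or $H^2$, some $f\in X$ has $R_n(f)\sim d_n$ if and only if $d_n^p\sim c_n$ for a convex sequence $c_n$.
\end{enumerate}
Here $\asymp$ means that the ratio lies between two positive constants, and $\sim$ that it tends to $1$. Both questions above are settled in Example~\ref{stairs}.

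The $n$-term deviations with respect to an orthonormal basis are precisely the null sequences with convex squares; compare~\cite[Example~1]{BK}. Thus in $L^2$ and $H^2$ rational functions produce the same orders of approximation as an orthonormal basis does.

To prove (\ref{main}) we have to combine approximants of degrees $m$ and $n$ into one of an intermediate degree. Two splines could simply be cut and joined. For rational functions joining costs poles, and this cost must be small compared with $n-m$, however large $n$ may be. In Section~\ref{secpole} we remove a single pole by an explicit formula. In Section~\ref{secglue} we obtain an alternative: either many poles can be removed almost for free, or the two approximants can be glued at a small cost. Two elementary constructions used on the way are postponed to the Appendix.

The letter $C$ stands for positive constants which depend only on $p$ and may change from line to line.

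\section{Meromorphic deviations}

The unit circle $\T$ carries the normalized Lebesgue measure, which we omit from the notation of integrals. By $\|\cdot\|_p$ we denote the norm of $L^p(\T)$, and by $P_+$ the orthogonal projection of $L^2(\T)$ onto $H^2$. The sets
$$
\MM_n=\{h/B:\ h\in H^\infty,\ B \text{ is a Blaschke product of degree } n\}
$$
increase with $n$. For $F\in L^p(\T)$ we put
$$
E_n(F)=\inf\{\|F-G\|_p:\ G\in\MM_n\}.
$$

For $\varphi\in L^\infty(\T)$ let $\Gamma_\varphi v=(I-P_+)(\varphi v)$, $v\in H^2$, be the Hankel operator. We need the theorem of Adamyan, Arov and Krein.

\begin{lemma}\label{aak} $($\cite{AAK}; \cite[Ch.\,4, \S1]{Pel}$)$
For every $\varphi\in L^\infty(\T)$ and $k\ge0$,
$$
\dist_{L^\infty}(\varphi,\MM_k)=\inf\|\Gamma_\varphi|_V\|,
$$
where $V$ runs over the closed subspaces of $H^2$ of codimension at most $k$. If $\Gamma_\varphi$ is compact, then $\varphi$ has a unique nearest point in $\MM_k$.
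\end{lemma}

We pass from $L^\infty$ to $L^p$ by means of an outer weight, a device familiar from the $L^p$ versions of this theorem~\cite{BS,Pr}. Let $F\in L^\infty(\T)$ and $w,1/w\in H^\infty$. Since $\|F-wG\|_p\le\|w\|_p\|F/w-G\|_\infty$, we have
\begin{equation}\label{weighted}
E_k(F)\le\|\Gamma_{F/w}|_V\|\,\|w\|_p\qquad\text{whenever }\codim V\le k.
\end{equation}

Let $J(z)=(z+1/z)/2$. We define an isometry $U:X\to L^p(\T)$ by
$$
Uf(z)=\begin{cases} f(1/z), & X=H^p,\\[1mm]
\bigl(\frac\pi2(1-z^2)\bigr)^{1/p}f(J(z)), & X=L^p[-1,1].\end{cases}
$$
As $J$ maps $\DD$ conformally onto the complement of $[-1,1]$ in the Riemann sphere, $U\RR_n\subset\MM_n$ in both cases. The next lemma is in the spirit of the method of Faber transforms; see~\cite{Pel2}. It is important for us that the degree does not change, even in the real case.

\begin{lemma}\label{transfer}
For every $f\in X$ and $n\ge0$,
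$$
E_n(Uf)\le R_n(f)\le CE_n(Uf).
$$
If $X=H^2$, then $R_n(f)=E_n(Uf)$.
\end{lemma}
\begin{proof}
Only the upper bound for $R_n(f)$ needs a proof.

1. Let $X=H^p$. The Riesz projection onto the non-positive frequencies fixes $Uf$. It sends $G\in\MM_n$ to a constant plus the sum of the principal parts of $G$, that is, to an element of $U\RR_n$. This projection is bounded on $L^p(\T)$, and its norm is $1$ for $p=2$.

2. Let $X$ be the complex space $L^p[-1,1]$. For a Blaschke product $B$ of degree $n$, let $\RR(B)\subset\RR_n$ be the finite dimensional space of all rational $r$ with $B\cdot(r\circ J)\in H^\infty$. It suffices to show that
\begin{equation}\label{fixedpoles}
\dist(f,\RR(B))\le C\|Uf-h/B\|_p,\qquad h\in H^\infty.
\end{equation}
Let $1/p+1/q=1$. The distance is the supremum of $|\int_{-1}^1fg\,dx|$ over all $g$ in the unit ball of $L^q[-1,1]$ which annihilate $\RR(B)$. The annihilator has finite codimension, so we may restrict ourselves to smooth $g$ with compact support in $(-1,1)$. The function
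$$
G(\zeta)=\frac1{2\pi i}\int_{-1}^1\frac{g(x)\,dx}{x-\zeta}
$$
is then bounded. Its boundary values from above and from below differ by $g$, and their $L^q$-norms are at most $C$ by the M.~Riesz theorem.

If $a\ne0$ is a zero of $B$ of order $j$, then $G$ vanishes at $J(a)$ to order at least $j$. If $B$ vanishes at the origin to order $j\ge0$, then $G(\zeta)=O(\zeta^{-j-2})$ at infinity. Hence
$$
\Psi(z)=z^{-2}(1-z^2)^{1/q}G(J(z))
$$
belongs to $BH^\infty$, and $\|\Psi\|_q\le C$. Since $J'(z)=(z^2-1)/(2z^2)$,
\begin{align*}
\Bigl|\int_{-1}^1fg\,dx\Bigr|&=\Bigl|\oint_\T f(J)G(J)J'\,dz\Bigr|
=C\Bigl|\oint_\T Uf\cdot\Psi\,dz\Bigr|\\
&=C\Bigl|\oint_\T (Uf-h/B)\Psi\,dz\Bigr|,
\end{align*}
and (\ref{fixedpoles}) follows.

3. Let $X$ be the real space $L^p[-1,1]$. By density we may assume that $f$ is a polynomial. Write $G^*(z)=\overline{G(\bar z)}$; then $F=Uf$ satisfies $F^*=F$. Given $G\in\MM_n$ and $\delta>0$, take the outer function $w$ with $w(0)>0$ and
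$$
|w|=|F-G|+|F-G^*|+\delta .
$$
Then $w^*=w$, the operator $\Gamma_{F/w}$ has finite rank, and $\|F/w-G/w\|_\infty\le1$. The nearest point $\psi\in\MM_n$ to $F/w$ is unique, so $\psi^*=\psi$. Thus $w\psi=h/B$, where $\deg B=n$ and the zeros of $B$ are symmetric about the real axis. Moreover,
$$
\|F-h/B\|_p\le\|w\|_p\le2\|F-G\|_p+\delta.
$$
For this $B$ the space $\RR(B)$ is closed under taking real parts on $[-1,1]$. It remains to apply (\ref{fixedpoles}).
\end{proof}

\section{Removing one pole}\label{secpole}

\begin{theorem}\label{pole}
Let $F\in L^p(\T)$ and $0\le m\le k<n$. Then
\begin{equation}\label{onepole}
E_{n-1}(F)^p-E_n(F)^p\le\frac{6\cdot39^p}{n-m}\,E_m(F)^p
\end{equation}
and
\begin{equation}\label{manypoles}
E_k(F)^p\le E_n(F)^p+12\cdot39^p\,\frac{n-k}{n-m}\,E_m(F)^p.
\end{equation}
Consequently, for every $f\in X$,
\begin{equation}\label{rough}
R_k(f)^p\le C\Bigl(\frac{n-k}{n-m}\,R_m(f)^p+\frac{k-m}{n-m}\,R_n(f)^p\Bigr).
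\end{equation}
\end{theorem}
\begin{proof}
1. Put $\nu=n-m$. For $\nu=1$ the inequality (\ref{onepole}) is trivial, so let $\nu\ge2$. Take any $F_0=h_0/B_0\in\MM_n$ and $F_1=h_1/B_1\in\MM_m$, where
$$
B_0=\prod_{j=1}^n\frac{z-a_j}{1-\bar a_jz},\qquad
B_1=\prod_{j=1}^m\frac{z-b_j}{1-\bar b_jz}.
$$
On $\T$ we consider the weight
\begin{equation}\label{omega}
\omega=\frac{\prod|z-b_j|^2}{\prod|z-a_j|^2}
=z^\nu\,\frac{B_1}{B_0}\cdot\frac{\prod(1-\bar b_jz)^2}{\prod(1-\bar a_jz)^2}.
\end{equation}
Let $M=\lfloor\nu/2\rfloor\ge\nu/3$. Construction~\ref{polys} in the Appendix supplies polynomials $t_1,\dots,t_M$ of degree less than $\nu$ such that
$$
\int_\T|t_l|^2\omega=1,\qquad \int_\T S^2\omega\le9M,\quad\text{where } S=\sum_{l=1}^M|t_l|.
$$
The numbers $\kappa_l=\int_\T|t_l|S\omega$ add up to at most $9M$. Hence the set $\mathcal G=\{l:\kappa_l\le18\}$ has at least $M/2$ elements.

2. For $l\in\mathcal G$, the functions
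$$
\rho_l=|t_l|^2\omega,\qquad s_l=\frac{|t_l|S\omega+1}{\kappa_l+1}
$$
are Lipschitz on $\T$, and both have integral $1$. Therefore there is a function $u_l$ in the disc algebra with $u_l(0)=0$ and
$$
\operatorname{Re}(\rho_l+u_l)=s_l>0\quad\text{on }\T.
$$
We define
$$
\Lambda_l=\frac{\rho_l}{\rho_l+u_l},\qquad G_l=\Lambda_lF_1+(1-\Lambda_l)F_0,
$$
and claim that $G_l\in\MM_{n-1}$.

Indeed, $z^{\nu-1}|t_l|^2$ coincides on $\T$ with a polynomial. So (\ref{omega}) gives $\rho_l=zv_lB_1/B_0$ with $v_l$ in the disc algebra, and
$$
G_l=\frac{v_lh_1+h_0u_l/z}{v_lB_1+B_0u_l/z}.
$$
The numerator is in $H^\infty$. The denominator is in the disc algebra and equals $(\rho_l+u_l)B_0/z$ on $\T$. Since $\rho_l+u_l$ has positive real part, the denominator does not vanish on $\T$ and has winding number $n-1$. It has therefore exactly $n-1$ zeros in $\DD$, which proves the claim.

3. Almost everywhere $|\Lambda_l|\le\rho_l/s_l\le19|t_l|/S$. Thus the functions $\lambda_l=|\Lambda_l|/19$, $l\in\mathcal G$, add up to at most $1$. With $\Phi=|F-F_0|+19|F_1-F_0|$ we have
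$$
|F-G_l|^p\le\bigl((1-\lambda_l)|F-F_0|+\lambda_l\Phi\bigr)^p\le|F-F_0|^p+\lambda_l\Phi^p.
$$
We integrate and average over $l\in\mathcal G$:
$$
E_{n-1}(F)^p\le\|F-F_0\|_p^p+\frac6\nu\bigl(20\|F-F_0\|_p+19\|F-F_1\|_p\bigr)^p.
$$
The infimum over $F_0$ and $F_1$ gives (\ref{onepole}).

4. If $k-m<\nu/2$, then (\ref{manypoles}) follows from $E_k(F)\le E_m(F)$. Otherwise we add up the inequalities (\ref{onepole}) with $k+1,\dots,n$ in place of $n$. Finally, the bracket in (\ref{rough}) dominates both $R_n(f)^p$ and $\frac{n-k}{n-m}R_m(f)^p$. So (\ref{rough}) follows from (\ref{manypoles}) and Lemma~\ref{transfer}.
\end{proof}

\section{Gluing two approximants}\label{secglue}

Throughout this section we fix
$$
F_0=h_0/B_0\in\MM_n,\qquad F_1=h_1/B_1\in\MM_m,
$$
where $\deg B_0=n$, $\deg B_1=m$ and $\nu=n-m>0$. We use (\ref{weighted}) with the outer function $w$ of modulus $|F_1-F_0|+\delta$, and let $\delta\to0$ afterwards. Bounded functions are identified with multiplication operators on $L^2(\T)$. Square brackets denote commutators, and $\|\cdot\|_\HS$ is the Hilbert--Schmidt norm.

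Let $P=B_0P_+\bar B_0$ and $Q=B_1P_+\bar B_1$ be the orthogonal projections of $L^2(\T)$ onto $B_0H^2$ and $B_1H^2$. The projections $P_+-P$ and $P_+-Q$ have ranks $n$ and $m$. Hence
$$
T=Q-P
$$
is a self-adjoint contraction of finite rank, with range in $H^2$ and with trace $\nu$. For $0<\eta<1$ let $\Pi_\eta$ be the spectral projection of $T$ for the eigenvalues of modulus greater than $\eta$, and let $N(\eta)=\rank\Pi_\eta$. The operator $T^2$ commutes with $P$, $Q$ and $P_+$, and so does $\Pi_\eta$. The finite rank projections $(P_+-P)(I-\Pi_\eta)$ and $(P_+-Q)(I-\Pi_\eta)$ differ by $T(I-\Pi_\eta)$, whose norm is less than $1$. So their ranks are equal, and
\begin{equation}\label{index}
\tr T\Pi_\eta=\nu.
\end{equation}
This is a standard property of the index of a pair of projections~\cite{ASS}.

If $N(\eta)$ is large, then $F_0$ can spare $\nu$ of its poles.

\begin{lemma}\label{large}
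For every $0<\eta<1$,
$$
E_m(F_0)^p\le\frac{C\nu}{\eta^pN(\eta)}\,\|F_1-F_0\|_p^p.
$$
\end{lemma}
\begin{proof}
Let $Y$ be the range of the projection $Q\Pi_\eta$, and let $j=\dim Y$. We have $j-\rank P\Pi_\eta=\nu$ by (\ref{index}), and $j+\rank P\Pi_\eta\ge\rank T\Pi_\eta=N(\eta)$. Thus $j\ge\nu$ and $j\ge N(\eta)/2$.

For $x\in B_0H^2$ and $y\in Y$,
$$
\|x+y\|_2\ge\|(I-P)y\|_2=\|Ty\|_2\ge\eta\|y\|_2.
$$
In particular, $V=B_0H^2+Y$ has codimension $n-j$ in $H^2$. Since $F_0x$ and $F_1y$ are in $H^2$,
$$
\|\Gamma_{F_0/w}(x+y)\|_2\le\|(F_0-F_1)y/w\|_2\le\|y\|_2\le\|x+y\|_2/\eta.
$$
By (\ref{weighted}), $E_{n-j}(F_0)\le\|F_1-F_0\|_p/\eta$. As $E_n(F_0)=0$, the lemma follows from (\ref{manypoles}) for the indices $n-j\le m<n$.
\end{proof}

If $N(\eta)$ is not too large, then $F_0$ and $F_1$ can be glued by a rational partition of unity.

\begin{lemma}\label{glue}
Let $0<\eta<1/6$, $N=N(\eta)$ and $M\in\NN$. There are absolutely continuous real measures $\mu$ and $\tau$ on $\T$ with
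$$
|\mu|\le\tau,\qquad\mu(\T)=\nu,\qquad\tau(\T)\le N
$$
for which the following holds. If $\chi$ is a rational function of degree at most $D$ and $0\le\chi\le1$ on $\T$, then
$$
E_k\bigl(\chi F_1+(1-\chi)F_0\bigr)\le2\sqrt\eta\,\|F_1-F_0\|_p
$$
for every integer
\begin{equation}\label{count}
k\ge n-\int\chi\,d\mu+\frac C\eta\Bigl(\int\chi(1-\chi)\,d\tau+\frac NM+M^2D\Bigr).
\end{equation}
\end{lemma}
\begin{proof}
1. We divide $(\eta,2\eta]$ into $M$ equal intervals. One of them, say $(\eta',\eta'']$, contains at most $N/M$ eigenvalues of $|T|$, counted with multiplicity. We write
$$
T'=T\Pi_{\eta'}=\sum_j\lambda_j\langle\cdot,e_j\rangle e_j
$$
with at most $N$ orthonormal functions $e_j$ and with $|\lambda_j|\le1$. Let $\mu$ and $\tau$ have the densities $\sum\lambda_j|e_j|^2$ and $\sum|e_j|^2$. Then $\mu(\T)=\nu$ by (\ref{index}). The operator
$$
Q'=P+T'=P(I-\Pi_{\eta'})+Q\Pi_{\eta'}
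$$
is an orthogonal projection with range in $H^2$, and $\|Q-Q'\|\le2\eta$.

2. By the Fej\'er--Riesz theorem, $1-\chi=|\alpha|^2$ and $\chi=|\beta|^2$ on $\T$, where $\alpha,\beta\in H^\infty$ are rational of degree at most $D$. The operator $[\beta,P_+]=-P_+\beta(I-P_+)$ is, up to sign, the adjoint of $\Gamma_{\bar\beta}$. So it is a contraction, and its rank is at most $D$ by Kronecker's theorem. Consequently, the commutator of any of $\alpha,\beta,\bar\alpha,\bar\beta$ with $P$ or with $Q$ is a contraction of rank at most $D$.

Let $\phi$ be the odd continuous function which vanishes on $[0,\eta']$, is linear on $[\eta',\eta'']$, and equals $t$ for $t\ge\eta''$. Its Lipschitz constant is at most $2M$. Comparing the matrix entries in an eigenbasis of $T$, we get
$$
\|[\phi(T),\bar\beta]\|_\HS\le2M\|[T,\bar\beta]\|_\HS\le4M\sqrt D.
$$
Also $\|T'-\phi(T)\|_\HS^2\le N/M$ by the choice of $\eta'$. Hence
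\begin{equation}\label{commutator}
\|[T',\bar\beta]\|_\HS\le4M\sqrt D+2\sqrt{N/M}.
\end{equation}

3. We introduce the operators
$$
A=\alpha P\bar\alpha+\beta Q\bar\beta,\qquad Z=\bar\beta P\bar\alpha-\bar\alpha Q\bar\beta,
$$
and define $A'$, $Z'$ by the same formulas with $Q'$ in place of $Q$. The matrix
$\left(\begin{smallmatrix}\alpha&\beta\\ \bar\beta&-\bar\alpha\end{smallmatrix}\right)$
is unitary on $\T$ and takes $(P\bar\alpha v,Q\bar\beta v)$ to $(Av,Zv)$. Therefore $\|Av\|_2^2+\|Zv\|_2^2=\langle Av,v\rangle$, and likewise for $A'$, $Z'$. In other words,
\begin{equation}\label{defect}
A-A^2=Z^*Z,\qquad A'-(A')^2=(Z')^*Z'.
\end{equation}
Both $A$ and $A'$ are positive contractions with ranges in $H^2$, and they differ from $P_+$ by operators of finite rank. When speaking of their spectra we regard them as operators on $H^2$.

Let $G=\chi F_1+(1-\chi)F_0$. For $v\in H^2$ we have $Av=x+y$, where $x=\alpha P\bar\alpha v\in B_0H^2$ and $y=\beta Q\bar\beta v\in B_1H^2$. Since $\chi x-(1-\chi)y=\alpha\beta Zv$,
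$$
G\cdot Av=F_0x+F_1y+(F_1-F_0)\alpha\beta Zv.
$$
The first two terms are in $H^2$, and $|\alpha\beta|\le1/2$. So (\ref{defect}) yields
$$
\|\Gamma_{G/w}Av\|_2^2\le\tfrac14\langle(A-A^2)v,v\rangle.
$$
Let $V$ be the spectral subspace of $A$ for the interval $[1-3\eta,1]$. Then $AV=V$, and $A-A^2\le6\eta A^2$ on $V$. Thus $\|\Gamma_{G/w}|_V\|\le2\sqrt\eta$. In view of (\ref{weighted}), it remains to bound $\codim V$ by the right-hand side of (\ref{count}).

4. Since $\|A-A'\|\le2\eta$, the minimax principle shows that $\codim V$ does not exceed the number of eigenvalues of $A'$ in $[0,1-\eta]$. The function $1-\lambda+\lambda(1-\lambda)/\eta$ is at least $1$ on this interval and is non-negative on $[0,1]$. By (\ref{defect}),
\begin{equation}\label{codim}
\codim V\le\tr(P_+-A')+\|Z'\|_\HS^2/\eta.
\end{equation}
Now we use the identities
\begin{align*}
A'&=P+[\alpha,P]\bar\alpha+[\beta,P]\bar\beta+\beta T'\bar\beta,\\
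Z'&=\bar\beta[P,\bar\alpha]-\bar\alpha[P,\bar\beta]-\bar\alpha[T',\bar\beta]-\bar\alpha\bar\beta T'.
\end{align*}
The first one gives
$$
\tr(P_+-A')\le n+2D-\int\chi\,d\mu.
$$
We have $\|\bar\alpha\bar\beta T'\|_\HS^2=\sum\lambda_j^2\|\alpha\beta e_j\|_2^2\le\int\chi(1-\chi)\,d\tau$, so the second one and (\ref{commutator}) give
$$
\|Z'\|_\HS^2\le C\Bigl(M^2D+\frac NM+\int\chi(1-\chi)\,d\tau\Bigr).
$$
Substitution into (\ref{codim}) completes the proof.
\end{proof}

\section{Rational deviations are asymptotically convex}

\begin{theorem}\label{convex}
Let $X$ be the real or complex space $L^p[-1,1]$, or let $p=2$ and $X=H^2$. Put $\gamma=1/(30p+36)$. Then for every $f\in X$ and all $0\le m\le k<n$,
$$
R_k(f)^p\le\Bigl(1+\frac{C}{(n-k)^{\gamma}}\Bigr)
\Bigl(\frac{n-k}{n-m}\,R_m(f)^p+\frac{k-m}{n-m}\,R_n(f)^p\Bigr).
$$
The meromorphic deviations $E_n(f)$ of every $f\in L^p(\T)$ satisfy the same inequality.
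\end{theorem}
\begin{proof}
By Lemma~\ref{transfer}, the case of $H^2$ is contained in the last statement. We treat the two remaining settings together. On the segment, $\sigma_j$ means $R_j$, and the approximants of order $j$ are the elements of $\RR_j$. On the circle, $\sigma_j$ means $E_j$, the approximants are the elements of $\MM_j$, and $U$ is the identity. In both settings
\begin{equation}\label{back}
\sigma_j(g)\le CE_j(Ug)\quad\text{for all } g \text{ and } j.
\end{equation}
We abbreviate $\sigma_j(f)$ to $\sigma_j$. By $\ell_{m,n}$ we denote the affine function equal to $\sigma_m^p$ at $m$ and to $\sigma_n^p$ at $n$.

1. We claim that there is $\nu_0\ge1$, depending only on $p$, with this property: whenever $\nu=n-m\ge\nu_0$, some integer $j$ satisfies
\begin{equation}\label{middle}
m+\nu/3\le j\le n-\nu/3,\qquad \sigma_j^p\le(1+C\nu^{-2\gamma})\,\ell_{m,n}(j).
\end{equation}
The case $\sigma_m=0$ is trivial, so we normalize $\sigma_m=1$. Put
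$$
\eps=\nu^{-2\gamma},\qquad\eta=\eps^2,\qquad M=\lceil\eps^{-3p-3}\rceil.
$$
Since $\nu=\eps^{-15p-18}$, we have $M^5\le32\eps^3\nu$. We take $\nu_0$ so large that $\eta<1/6$. The slope of $\ell_{m,n}$ is at most $1/\nu$ in modulus, and $\ell_{m,n}\ge1/3$ on the middle third of $[m,n]$. Hence, after increasing $\nu_0$, it is enough to find $j$ with
\begin{equation}\label{midpoint}
\Bigl|j-\frac{m+n}2\Bigr|\le C\eps\nu,\qquad\sigma_j^p\le\frac{\sigma_m^p+\sigma_n^p}2+C\eps.
\end{equation}

We choose approximants $r_0$ of order $n$ and $r_1$ of order $m$ with
$$
\|f-r_0\|\le\sigma_n+\eps,\qquad\|f-r_1\|\le\sigma_m+\eps,
$$
and apply Section~\ref{secglue} to $F_0=Ur_0$ and $F_1=Ur_1$. Note that $\|F_1-F_0\|_p\le4$. Let $N=N(\eta)$.

2. Suppose $N>\eps^{-3p}\nu$. Lemma~\ref{large} gives $E_m(F_0)\le C\eps$. By (\ref{back}),
$$
\sigma_m\le\|f-r_0\|+\sigma_m(r_0)\le\sigma_n+C\eps.
$$
Therefore (\ref{midpoint}) holds for $j=\lceil(m+n)/2\rceil$.

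3. Suppose $N\le\eps^{-3p}\nu$, so that $N/M\le\eps^3\nu$. Let $\mu$ and $\tau$ be the measures of Lemma~\ref{glue}. On the circle we apply Construction~\ref{cutoff} of the Appendix to these measures, and on the segment to their images under $J$. We obtain a rational function $\chi$. Let $\tilde\chi=\chi$ on the circle and $\tilde\chi=\chi\circ J$ in the case of the segment. Then $U(\chi g)=\tilde\chi\,Ug$ for all $g$, the degree of $\tilde\chi$ is at most $4M^3$, $0\le\tilde\chi\le1$ on $\T$, and
$$
\int\tilde\chi(1-\tilde\chi)\,d\tau\le\eps^3\nu,\qquad
\Bigl|\int\tilde\chi\,d\mu-\frac\nu2\Bigr|\le2\eps^3\nu.
$$
The same bounds hold for $1-\tilde\chi$. For both of these functions the right-hand side of (\ref{count}) is at most $(m+n)/2+C\eps\nu$. Let $j$ be this number rounded up. By Lemma~\ref{glue} and (\ref{back}), the functions
$$
g_1=\chi r_1+(1-\chi)r_0,\qquad g_2=(1-\chi)r_1+\chi r_0
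$$
satisfy $\sigma_j(g_i)\le C\eps$. Hence $\sigma_j\le\|f-g_i\|+C\eps$ for $i=1,2$. By the convexity of $|\cdot|^p$,
$$
\|f-g_1\|^p+\|f-g_2\|^p\le\|f-r_1\|^p+\|f-r_0\|^p\le\sigma_m^p+\sigma_n^p+C\eps.
$$
Using the one of $g_1,g_2$ which is closer to $f$, we get (\ref{midpoint}). This proves the claim.

4. Now let $m\le k<n$ be arbitrary, and let $\ell=\ell_{m,n}$. Starting from $[m,n]$ we build nested intervals $[m_i,n_i]\ni k$ of lengths $\nu_i$. As long as $\nu_i\ge\nu_0\sqrt{n-k}$, we cut $[m_i,n_i]$ at the point $j$ given by (\ref{middle}) and keep a part containing $k$.

If $\sigma_s^p\le K\ell(s)$ at both endpoints $s=m_i,n_i$, then $\ell_{m_i,n_i}\le K\ell$ between them, and so $\sigma_j^p\le(1+C\nu_i^{-2\gamma})K\ell(j)$. Initially $K=1$. Since $\nu_{i+1}\le2\nu_i/3$, the product of all the factors $1+C\nu_i^{-2\gamma}$ used is at most $1+C(n-k)^{-\gamma}$. Thus the left endpoint $m'$ of the last interval satisfies
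$$
\sigma_k^p\le\sigma_{m'}^p\le\bigl(1+C(n-k)^{-\gamma}\bigr)\ell(m'),\qquad k-m'<\nu_0\sqrt{n-k}.
$$
Finally, $\ell$ is affine and $\ell(n)\ge0$, whence
$$
\ell(m')\le\frac{n-m'}{n-k}\,\ell(k)\le\Bigl(1+\frac{\nu_0}{\sqrt{n-k}}\Bigr)\ell(k).
$$
The theorem follows.
\end{proof}

The first factor in Theorem~\ref{convex} cannot in general be omitted.

\begin{example}
In $H^2$, the function $f=z^2$ has $R_0(f)^2=1$, $R_1(f)^2=3/4$ and $R_2(f)=0$.
\end{example}
Indeed, $\RR_1$ is the union over $a\in\DD$ of the planes with the orthonormal bases $1$, $z\sqrt{1-|a|^2}/(1-\bar az)$. The projection of $z^2$ onto such a plane has the squared norm $|a|^2(1-|a|^2)$, whose maximum is $1/4$.

\section{Prescribed deviations}

Here $X$ is again any of the spaces $L^p[-1,1]$ and $H^p$. For $\delta>0$ let $g_\delta\in\RR_1$ be the positive multiple of $1/(1+\delta-z)$ of norm one in $X$. As $\delta\to0$, these functions tend to zero uniformly outside every neighborhood of the point $1$.

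\begin{lemma}\label{peak}
For $f\in X$, $c\ge0$ and $n\ge0$,
$$
\lim_{\delta\to0}R_n(f+cg_\delta)^p=\min\{R_n(f)^p+c^p,\ R_{n-1}(f)^p\},
$$
where $R_{-1}(f)=\infty$. The convergence is uniform on compact sets of pairs $(f,c)$.
\end{lemma}
\begin{proof}
We have $R_n(f+cg_\delta)\le R_{n-1}(f)$, and $\|f-r+cg_\delta\|^p\to\|f-r\|^p+c^p$ for each $r\in\RR_n$. This gives the upper estimate.

For the lower one, let $\delta\to0$ along a sequence realizing the lower limit, and choose $r_\delta\in\RR_n$ with $\|f+cg_\delta-r_\delta\|\le R_n(f+cg_\delta)+\delta$. We write $r_\delta=u_\delta/v_\delta$ in lowest terms, with $\max|v_\delta|=1$ on $[-1,1]$ or on $\T$, respectively. The $r_\delta$ are bounded in $X$, hence so are the polynomials $u_\delta$. Along a subsequence, $u_\delta\to u$ and $v_\delta\to v\not\equiv0$. By Fatou's lemma $r=u/v$ is in $L^p$. In the case of $H^p$, the polynomial $v$ has no zeros in $\DD$ by the Hurwitz theorem. Thus $r\in\RR_n$.

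If $v(1)=0$, then also $u(1)=0$, so $n\ge1$ and $r\in\RR_{n-1}$. By Fatou's lemma the lower limit is at least $\|f-r\|^p\ge R_{n-1}(f)^p$.

If $v(1)\ne0$, then $r_\delta\to r$ uniformly on every small neighborhood $O$ of the point $1$. Integrating over $O$ and over its complement separately, we bound the lower limit from below by
$$
\bigl(c-\|(f-r)1_O\|\bigr)_+^p+\|(f-r)(1-1_O)\|^p.
$$
As $O$ shrinks, this tends to $c^p+\|f-r\|^p\ge c^p+R_n(f)^p$.

The uniformity holds because $R_n(f+cg_\delta)$ is $1$-Lipschitz in $f$ and in $c$.
\end{proof}

To pass from approximate to exact equalities we use a fixed point argument. This idea is due to Pekarskii~\cite{Pek}; see also~\cite{BK}.

\begin{theorem}\label{exact}
Let $d_n\to0$ be positive numbers such that $d_n^p$ is strictly convex. Then there is $f\in X$ with $R_n(f)=d_n$ for all $n\ge0$.
\end{theorem}
\begin{proof}
1. The numbers $a_j=d_{j-1}^p-d_j^p$ satisfy $a_1>a_2>\dots>0$ and $\sum_{j>n}a_j=d_n^p$. Put
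$$
\theta_j=\tfrac13\min_{i\le j}(a_i-a_{i+1}),\qquad\eps_j=2^{-j-1}\theta_j,\qquad j\in\NN.
$$
Since $\theta_j\le a_j/3$, the set $K=\{t\in\ell_1:|t_j|\le\theta_j\text{ for all }j\}$ is convex and compact. For $t\in K$, the numbers $b_j=a_j+t_j$ satisfy $0<b_j\le2a_j$ and $b_j-b_{j+1}\ge\theta_j$.

2. We choose $\delta_1,\delta_2,\dots$, independent of $t$, so that the sums $f_{t,N}=\sum_{j\le N}b_j^{1/p}g_{\delta_j}$ satisfy
\begin{equation}\label{induction}
\Bigl|R_n(f_{t,N})^p-\sum_{n<j\le N}b_j\Bigr|\le\sum_{n<j\le N}\eps_j,\qquad0\le n\le N,\ t\in K.
\end{equation}
This is trivial for $n=N$, and in particular for $N=0$. Assume it holds for $N-1$, and let $n<N$. Write $S=\sum_{n<j\le N}b_j$ and $e=\sum_{n<j<N}\eps_j$. Then $R_n(f_{t,N-1})^p+b_N$ lies in $[S-e,S+e]$, and for $n\ge1$
$$
R_{n-1}(f_{t,N-1})^p\ge S-e+(b_n-b_N-\eps_n)\ge S-e.
$$
So the minimum in Lemma~\ref{peak}, for $f=f_{t,N-1}$ and $c^p=b_N$, lies in $[S-e,S+e]$. Hence (\ref{induction}) holds for all sufficiently small $\delta_N$.

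Choosing $\delta_j$ and radii $s_1>s_2>\dots>0$ alternately, we also make the norm of $g_{\delta_j}$ outside the set $\{s_{j+1}<|z-1|\le s_j\}$ less than $2^{-j}$. These sets are disjoint and $\sum a_j<\infty$. Therefore $f_{t,N}$ converges in $X$ as $N\to\infty$, uniformly on $K$. The limit $f_t$ depends continuously on $t$.

3. The functions $\xi_n(t)=R_n(f_t)^p-\sum_{j>n}b_j$ are continuous on $K$, and $|\xi_n|\le\theta_{n+1}/2$ by (\ref{induction}). Thus
$$
t\mapsto\bigl(\xi_j(t)-\xi_{j-1}(t)\bigr)_{j\ge1}
$$
maps $K$ continuously into itself. By Schauder's theorem it has a fixed point $t$. At this point $\sum_{j>n}t_j=-\xi_n(t)$, that is, $R_n(f_t)^p=\sum_{j>n}a_j=d_n^p$ for every $n$.
\end{proof}

\begin{theorem}\label{description}
Let $d_n\to0$ be positive numbers.
\begin{enumerate}
\item[(i)] Let $X$ be $L^p[-1,1]$ or $H^p$. A function $f\in X$ with $R_n(f)\asymp d_n$ exists if and only if $d_n^p\asymp c_n$ for some convex sequence $c_n$.
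\item[(ii)] Let $X$ be $L^p[-1,1]$ or $H^2$, and let $d_{n+1}/d_n\to1$. A function $f\in X$ with $R_n(f)\sim d_n$ exists if and only if $d_n^p\sim c_n$ for some convex sequence $c_n$.
\end{enumerate}
\end{theorem}
\begin{proof}
Suppose $c_n$ is given. In either case it is a convex null sequence, positive and decreasing. The sequence $c_n'=(1+2^{-n})c_n$ is strictly convex, because
$$
c_n'-c_{n+1}'=(1+2^{-n})(c_n-c_{n+1})+2^{-n-1}c_{n+1}
$$
strictly decreases. Theorem~\ref{exact} gives $f$ with $R_n(f)^p=c_n'\sim c_n$.

Conversely, suppose $f$ is given. The greatest convex minorant of $R_k(f)^p$ is
$$
c_k=\inf_{m\le k<n}\Bigl(\frac{n-k}{n-m}\,R_m(f)^p+\frac{k-m}{n-m}\,R_n(f)^p\Bigr).
$$
By (\ref{rough}), $c_k\le R_k(f)^p\le Cc_k$, which proves (i).

For (ii) fix $s\in\NN$. If $n-k\ge s$, we estimate the bracket from below by Theorem~\ref{convex}. If $n-k<s$, the bracket is at least $R_{k+s}(f)^p$. Hence
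$$
1\le\frac{R_k(f)^p}{c_k}\le\max\Bigl\{1+Cs^{-\gamma},\ \frac{R_k(f)^p}{R_{k+s}(f)^p}\Bigr\}.
$$
We let first $k\to\infty$ and then $s\to\infty$, and obtain $c_k\sim R_k(f)^p\sim d_k^p$.
\end{proof}

The question in~\cite{BK} was posed in the upper half-plane, which makes no difference.

\begin{remark}\label{halfplane}
The spaces $H^2$ of the upper half-plane and of the disc have the same sequences of least rational deviations.
\end{remark}
\begin{proof}
The formula
$$
f(z)=\frac{2\sqrt\pi\,z}{1-z}\,F\Bigl(i\,\frac{1+z}{1-z}\Bigr)
$$
defines an isometry of the first space onto $\{f\in H^2:f(0)=0\}$. It matches the rational functions of these two spaces and preserves their degrees. If $f(0)=0$, then $r-r(0)$ approximates $f$ at least as well as $r$ does. Finally, $R_n(f-f(0))=R_n(f)$ for every $f\in H^2$.
\end{proof}

\begin{example}\label{stairs}
Let $0=n_1<n_2<\dots$ be integers with $n_{j+1}-n_j\to\infty$, and put $d_n=(1+2^{-n})/j!$ for $n_j\le n<n_{j+1}$. This null sequence strictly decreases, but no function in $L^p[-1,1]$ or $H^p$ has $R_n(f)\asymp d_n$.
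\end{example}
Otherwise (\ref{rough}) with $m=n_j$, $n=n_{j+1}$ and $k=n-1$ would keep
$$
\frac1{n_{j+1}-n_j}+\frac1{(j+1)^p}
$$
away from zero. In particular, no sequence of rational deviations agrees with $d_n$ from some index on. By Remark~\ref{halfplane}, the answer to the question of~\cite{BK} is negative. Likewise, Pekarskii's theorem has no analogue in $L^2$ on a segment, which settles the question of~\cite{Bo}. Note that $d_n$ can be made to decrease as slowly as we wish.

\begin{example}
Let $\psi(x)=(3+2\sin\log x)/x$ and $d_n=\psi(n+1)^{1/p}$. This sequence strictly decreases. In $L^p[-1,1]$ and in $H^2$ there is a function with $R_n(f)\asymp d_n$, but none with $R_n(f)\sim d_n$.
\end{example}
Here $\psi'<0$ since $2\sqrt2<3$, and $d_n^p\asymp1/(n+1)$. If $d_n^p\sim c_n$ with $c_n$ convex, then $\psi(x)=\lim_{j}e^{2\pi j}c_{\lfloor e^{2\pi j}x\rfloor}$ would be convex. But $x^3\psi''(x)=6+2\sin\log x-6\cos\log x$ changes sign.

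\medskip
Our results do not decide exactly which of the nearly convex sequences are realized with equality for every $n$. We also do not know whether Theorem~\ref{convex} holds in $H^p$ for $p\ne2$, or whether (\ref{rough}) holds for $p=1$.

\section{Appendix: polynomials and cut-off functions}

The first construction gives orthonormal polynomials which behave as if their supports were disjoint, whatever the weight is. It starts from the Szeg\H{o} quadrature formula (see~\cite{JNT}), whose short proof we include.

\begin{construction}\label{polys}
Let $\omega$ be a positive continuous function on $\T$, let $\nu\ge2$ and $M=\lfloor\nu/2\rfloor$. There are polynomials $t_1,\dots,t_M$ of degree less than $\nu$ which are orthonormal in $L^2(\omega)$ and satisfy
$$
\int_\T\bigl(|t_1|+\dots+|t_M|\bigr)^2\omega\le9M.
$$
\end{construction}
\begin{proof}
Let $\mathcal P\subset L^2(\omega)$ be the space of polynomials of degree less than $\nu$. Multiplication by $z$ maps the polynomials of degree less than $\nu-1$ isometrically into $\mathcal P$. We extend it to a unitary operator $W$ on $\mathcal P$. Then $t(W)1=t$ for all $t\in\mathcal P$. So $W$ has a cyclic vector, and hence $\nu$ distinct eigenvalues $\zeta_j=e^{i\theta_j}$, $0\le\theta_1<\dots<\theta_\nu<2\pi$. By the spectral theorem, the scalar product of $s,t\in\mathcal P$ is a weighted sum of the numbers $s(\zeta_j)\overline{t(\zeta_j)}$.

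For $l=1,\dots,M$ and $0\le\theta<2\pi$ we put
$$
t_l(e^{i\theta})=c_l\,\frac{e^{-i\theta}\prod_{j=1}^\nu(e^{i\theta}-\zeta_j)}
{\sin\frac{\theta-\theta_{2l-1}}2\,\sin\frac{\theta-\theta_{2l}}2}.
$$
This is a non-zero multiple of $\prod_{j\ne2l-1,2l}(z-\zeta_j)$, and we choose $c_l>0$ so that its norm is one. At each node $\zeta_j$ at most one of the $t_l$ differs from zero. Hence they are orthonormal.

All the $t_l$ share the same numerator, and the denominator of $t_l$ is negative only for $\theta_{2l-1}<\theta<\theta_{2l}$. At every point, therefore, at most one denominator is negative, and
$$
\sum_l|t_l|\le\Bigl|\sum_lt_l\Bigr|+2\max_l|t_l|
\le\Bigl|\sum_lt_l\Bigr|+2\Bigl(\sum_l|t_l|^2\Bigr)^{1/2}.
$$
The norm of the right-hand side in $L^2(\omega)$ is at most $3\sqrt M$.
\end{proof}

The second construction halves a signed measure by a rational function which is nearly an indicator. The degree does not depend on how the measure is concentrated.

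\begin{construction}\label{cutoff}
Let $K$ be $[-1,1]$ or $\T$. Let $\tau$ be a finite positive measure on $K$ without atoms, let $\mu$ be a real measure with $|\mu|\le\tau$, and let $M\in\NN$. There is a rational function $\chi$ of degree at most $2M^3$ such that $0\le\chi\le1$ on $K$ and
$$
\int\chi(1-\chi)\,d\tau\le\frac{\tau(K)}M,\qquad
\Bigl|\int\chi\,d\mu-\frac{\mu(K)}2\Bigr|\le\frac{2\tau(K)}M.
$$
\end{construction}
\begin{proof}
A linear fractional change of variable reduces the problem to measures on $\R$. We normalize $\tau(\R)=1$ and define increasing sets $\Omega_i$, beginning with $\Omega_0=\emptyset$.

Let $\tau_i$ be the restriction of $\tau$ to $\R\setminus\Omega_{i-1}$. If $\tau_i(\R)\le2/M$, we put $\Omega_i=\R$ and stop. Otherwise let $[c-r,c+r]$ be a shortest interval of $\tau_i$-measure $1/M$. No interval of length $2r$ has a larger $\tau_i$-measure. So for $r\le s\le2r$ the interval $I_s=[c-s,c+s]$ satisfies $1/M\le\tau_i(I_s)\le2/M$. Consider
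$$
\varphi_s(x)=\Bigl(1+\Bigl(\frac{x-c}s\Bigr)^{2M^2}\Bigr)^{-1}.
$$
For every $x$,
$$
\int_r^{2r}|\varphi_s(x)-1_{I_s}(x)|\,\frac{ds}s\le\int_{-\infty}^\infty\frac{dt}{1+e^{2M^2|t|}}=\frac{\log2}{M^2}.
$$
By Fubini's theorem, $\|\varphi_s-1_{I_s}\|_{L^1(\tau)}\le1/M^2$ for some $s\in[r,2r]$. With this $s$ we put $\Omega_i=\Omega_{i-1}\cup I_s$ and $\chi_i=\varphi_s$.

At most $M$ intervals are chosen before the process stops. The sets $\Omega_i$ grow from $\emptyset$ to $\R$ in steps of $\tau$-measure at most $2/M$. Hence one of them satisfies $|\mu(\Omega_i)-\mu(\R)/2|\le1/M$. If this set is $\emptyset$ or $\R$, we take $\chi=0$ or $\chi=1$, respectively. Otherwise we take
$$
\chi=1-(1-\chi_1)\cdots(1-\chi_i).
$$
In all cases $\deg\chi\le2M^3$ and $\|\chi-1_{\Omega_i}\|_{L^1(\tau)}\le1/M$. Both required estimates follow, since $\chi(1-\chi)\le|\chi-1_{\Omega_i}|$.
\end{proof}

\begin{thebibliography}{99}

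\bibitem{AAK} V.\,M. Adamyan, D.\,Z. Arov, M.\,G. Krein, {\em Analytic properties of Schmidt pairs for a Hankel operator and the generalized Schur--Takagi problem}, Math. USSR-Sb. 15 (1971), 31--73.

\bibitem{AO} J.\,M. Almira, T. Oikhberg, {\em Approximation schemes satisfying Shapiro's theorem}, J. Approx. Theory 164 (2012), 534--571.

\bibitem{ASS} J. Avron, R. Seiler, B. Simon, {\em The index of a pair of projections}, J. Funct. Anal. 120 (1994), 220--237.

\bibitem{BCQ} L. Baratchart, S. Chevillard, T. Qian, {\em Minimax principle and lower bounds in $H^2$-rational approximation}, J. Approx. Theory 206 (2016), 17--47.

\bibitem{BS} L. Baratchart, F. Seyfert, {\em An $L^p$ analog to AAK theory for $p\ge2$}, J. Funct. Anal. 191 (2002), 52--122.

\bibitem{Be} S.\,N. Bernstein, {\em Sur le probl\`eme inverse de la th\'eorie de la meilleure approximation des fonctions continues}, C. R. Acad. Sci. Paris 206 (1938), 1520--1523.

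\bibitem{Bo} P.\,A. Borodin, {\em Sequences of rational deviations}, abstract of a talk, October 28, 2022, \texttt{www.mathnet.ru/eng/present36218}.

\bibitem{BK} P.\,A. Borodin, E. Kopeck\'a, {\em Sequences of $m$-term deviations in Hilbert space}, J. Approx. Theory 284 (2022), 105821.

\bibitem{JNT} W.\,B. Jones, O. Nj\aa stad, W.\,J. Thron, {\em Moment theory, orthogonal polynomials, quadrature, and continued fractions associated with the unit circle}, Bull. London Math. Soc. 21 (1989), 113--152.

\bibitem{Pek2} A.\,A. Pekarskii, {\em Classes of analytic functions determined by best rational approximations in $H_p$}, Math. USSR-Sb. 55 (1986), 1--18.

\bibitem{Pek} A.\,A. Pekarskii, {\em Existence of a function with given best uniform rational approximations} (in Russian), Izv. Akad. Nauk Belarusi Ser. Fiz.-Mat. Nauk (1994), no.~1, 23--26.

\bibitem{Pel2} V.\,V. Peller, {\em Rational approximation in $L^p$ and Faber transforms}, J. Soviet Math. 44 (1989), no.~6.

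\bibitem{Pel} V.\,V. Peller, {\em Hankel Operators and Their Applications}, Springer, New York, 2003.

\bibitem{Pr} V.\,A. Prokhorov, {\em On $L^p$-generalization of a theorem of Adamyan, Arov, and Krein}, J. Approx. Theory 116 (2002), 380--396.

\bibitem{St} A.\,P. Starovoitov, {\em On the problem of the description of sequences of best rational trigonometric approximations}, Sb. Math. 191 (2000), 927--936.

\end{thebibliography}

\end{document}
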